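\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{Y_{\mathrm{med}}}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title{Minimax and adaptive quantile estimation for L\'evy measures\\ without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating a generalized quantile of a L\'evy measure from equidistant observations of the process. No moment is required, and apart from the decay of the characteristic function and local smoothness, only a tail envelope is imposed. The rates of Trabs (2015) are shown to be optimal, including the logarithm in the critical case, and the results extend to arbitrary high-frequency sampling. If his bound on the jump density is dropped, a slower minimax rate appears, which we find exactly. One data-driven estimator attains all these rates, either without loss or with a power of $\log\log n$. In the mildly ill-posed classes with bounded jump density this loss is necessary for almost every degree of smoothness.
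\end{abstract}

\section{Introduction}

The size of the shocks in a L\'evy model can be summarized by the jump height $q$ which is exceeded $\tau$ times per unit of time on average. These generalized quantiles of the L\'evy measure $\nu$ were introduced by \citet{T}. Recovering them from $n$ increments over time steps of length $\Delta$ is a nonlinear inverse problem, whose difficulty is governed by the decay of the characteristic function of the increments.

For fixed $\Delta$, \citet{T} obtains polynomial rates if the characteristic function decays polynomially and logarithmic rates if it decays exponentially. He assumes more than four moments, which excludes the non-Gaussian stable processes, and a global H\"older condition on the tail function of $\nu$. In the polynomial case $x\nu(x)$ has to be bounded, and of bounded variation near zero. The bandwidth depends on the unknown class, and optimality is inferred from related models rather than proved. An adaptive estimator is given only for a second observation scheme, based on option prices.

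The other work closest to ours concerns linear functionals. It follows the spectral approach of \citet{BR} and \citet{NeR}. For processes of finite variation with second moments, \citet{K} derives rates for functionals such as the mass of an interval, and she refers to \citet{Kd} for lower bounds. Her adaptive estimator uses an exponential moment and known bounds on the characteristic exponent, and it loses a power of $\log n$. \citet{G} proves logarithmic minimax rates for the jump density of a finite activity process with a Gaussian part. \citet{C} estimates the jump density adaptively at all sampling frequencies under a logarithmic moment, but only for compound Poisson processes. In the parametric regime, Donsker theorems under moment conditions are due to \citet{NiR} and, for $\Delta\to0$ sufficiently fast, to \citet{NRST}. For deconvolution with an unknown error law, see the quantile estimator of \citet{DRT}.

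We first show that the rates of \citet{T} hold without moments, global regularity or bounded variation, and we extend them to $\Delta\to0$ at any speed (Theorem~\ref{thm:upper}). Matching lower bounds are proved in every regime (Theorem~\ref{thm:lower}). The bound on $x\nu(x)$ turns out to be essential: without it the minimax rate is slower and contains the unusual factor $\sqrt{\log n}$. We then construct an estimator which knows neither the smoothness, nor the type of decay, nor the radius of the class (Theorem~\ref{thm:adapt}). It loses nothing in the parametric, the critical and the severely ill-posed regime. Otherwise it loses a power of $\log\log n$, and Theorem~\ref{thm:price} shows that this cannot be avoided when $x\nu(x)$ is bounded. The option price model is not treated here.

Section~\ref{sec:principle} explains the estimation principle. The minimax results are stated in Section~\ref{sec:rates} and the adaptive method in Section~\ref{sec:adapt}. Section~\ref{sec:proofs} contains the proofs.

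\section{Generalized quantiles and the estimation principle}\label{sec:principle}

Let $X$ be a L\'evy process with triplet $\theta=(\sigma^2,\gamma,\nu)$, so that $\E e^{iuX_t}=e^{t\psi(u)}$ with
\[
\psi(u)=-\frac{\sigma^2u^2}2+i\gamma u+\int\big(e^{iux}-1-iux\1_{\{|x|\le1\}}\big)\nu(\mathrm dx).
\]
For a fixed level $\tau>0$ put
\[
N(t):=\nu([t,\infty)),\quad t>0,\qquad q:=\sup\{t>0:N(t)\ge\tau\}.
\]
The quantile of the negative jumps is obtained by passing to $-X$, so we only consider $q$. A density of $\nu$ is again denoted by $\nu$, and $\F f(u)=\int e^{iux}f(x)\d x$.

Fix an even $C^\infty$ function $k:\R\to[0,1]$ which equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Set $K:=\F^{-1}k$, $K_U:=UK(U\cdot)$ and
\[
G(x):=\int_{-\infty}^xK(y)\d y=\frac12+\frac1\pi\int_0^\infty\sin(ux)k(u)\frac{\mathrm du}u .
\]
The function $x\mapsto G(U(x-t))$ is a smooth version of $\1_{[t,\infty)}$. Applying the generator of $X$ to it leads to
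\begin{equation}\label{eq:NU}
N_U(t):=\frac1\pi\int_0^\infty\Im\Big(e^{-iut}\big(\psi(u)-iu\Im\psi(1)\big)\Big)k(u/U)\frac{\mathrm du}u ,
\end{equation}
where the integral is improper at zero. It does not depend on $\gamma$, and it approximates $N(t)$ as the cut-off $U$ grows. A similar inversion formula is used for deconvolution by \citet{DGJ}.

In contrast to \citet{T}, we do not differentiate $\psi$, so no moments are needed to write down \eqref{eq:NU}. On the other hand, we must take a logarithm of the empirical characteristic function, which for very heavy tails need not converge uniformly at any useful rate. We proceed in three steps.
\begin{enumerate}
\item The branch of the logarithm is followed only along a grid of frequencies, on which a union bound applies. Plugging the result into \eqref{eq:NU} estimates $N$.
\item A rough pilot estimator locates $q$ in a small window. This makes global regularity of $N$ unnecessary.
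\item Inside the window the estimator of $N$ is inverted by minimum contrast, as in \citet{T}.
\end{enumerate}

\section{Minimax rates for discrete observations}\label{sec:rates}

We observe $Y_l:=X_{l\Delta}-X_{(l-1)\Delta}$, $l=1,\dots,n$, with $\Delta\in(0,1]$. Either $\Delta$ is fixed or $\Delta=\Delta_n\to0$, and in both cases $T:=n\Delta\to\infty$. Let $P$ be the law of $Y:=Y_1$ and $P_n$ the empirical measure, with characteristic functions $\phi=e^{\Delta\psi}$ and $\phi_n$. We abbreviate
\[
L:=\log T,\qquad\eps:=1/\log L,\qquad\delta:=1/\lceil T^2\rceil,\qquad u_j:=j\delta .
\]
Let $\med$ be the $\lceil n/2\rceil$-th order statistic and $\bar\phi_n(u):=e^{-iu\med}\phi_n(u)$. Let $\Log_0z$ be the principal logarithm $\Log z$ if $|z-1|\le\frac12$, and zero in all other cases. Starting from $\hat\ell(0):=0$, define
\[
\hat\ell(u):=\hat\ell(u_j)+\Log_0\big(\bar\phi_n(u)/\bar\phi_n(u_j)\big),\qquad u\in(u_j,u_{j+1}],
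\]
and
\[
\hat N_U(t):=\frac1{\pi\Delta}\int_0^\infty\Im\Big(e^{-iut}\big(\hat\ell(u)-iu\Im\hat\ell(1)\big)\Big)k(u/U)\frac{\mathrm du}u .
\]
Let $U_0$ and $U_{\max}$ be the largest powers of two not exceeding $L^{1/3}$ and $\sqrt T/L^4$, respectively, and let $\mathcal U$ be the set of powers of two in $[U_0,U_{\max}]$. The pilot estimator and the window are
\[
\tilde q:=\sup\Big\{t>0:\frac1\eps\int_t^{t+\eps}\hat N_{U_0}(x)\d x\ge\tau\Big\},\qquad
\mathcal T:=\{t\in T^{-1}\mathbb Z:|t-\tilde q|\le3\eps\},
\]
with $\tilde q:=1$ if the set is empty or unbounded. Finally,
\[
\hat q_U:=\argmin_{t\in\mathcal T}|\hat N_U(t)-\tau|,\qquad U\in\mathcal U .
\]
Ties are always resolved by taking the smallest minimizer.

To define the parameter classes, fix $R\ge1$ and a function $\omega:[1,\infty)\to[0,\infty)$ which decreases to zero, however slowly. For $s>0$ let $\mathcal C^s$ be the set of triplets such that
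\begin{itemize}
\item $\nu(\{|x|>y\})\le\omega(y)$ for all $y\ge1$;
\item $q\ge2/R$, and on $(q-1/R,q+1/R)$ the measure $\nu$ has a density with H\"older norm $\|\nu\|_{C^s}\le R$ and $\nu(q)\ge1/R$.
\end{itemize}
Every L\'evy measure satisfies the first condition for some $\omega$. For $\alpha,r>0$ and $\beta\in(0,2]$ let
\begin{align*}
\mathcal P^s(\alpha)&:=\{\theta\in\mathcal C^s:-\Re\psi(u)\le\alpha\log(1+|u|)+R\text{ for all }u\},\\
\mathcal D^s(\alpha)&:=\{\theta\in\mathcal P^s(\alpha):\nu\text{ has a density on $\R$ with }|x|\nu(x)\le R\},\\
\mathcal E^s(\beta,r)&:=\{\theta\in\mathcal C^s:-\Re\psi(u)\le r|u|^\beta+R\text{ for all }u\}.
\end{align*}
For fixed $\Delta$ and a fixed lower threshold $\eta$ for the quantiles, the classes $\tilde{\mathcal D}$ and $\tilde{\mathcal E}$ of \citet{T} are contained in $\mathcal D^s(\alpha)$ and $\mathcal E^s(\beta,r)$, with a larger $R$ and $\omega(y)=Ry^{-m}$. With $a:=\alpha\Delta$ we attach the following rate to each class $\Theta$:
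\begin{equation}\label{eq:rates}
r_n:=\begin{cases}
T^{-1/2},&\Theta=\mathcal D^s(\alpha),\ a<1/2\text{ or }\Delta\to0,\\
(T/\log T)^{-1/2},&\Theta=\mathcal D^s(\alpha),\ \Delta\text{ fixed},\ a=1/2,\\
T^{-(s+1)/(2s+2a+1)},&\Theta=\mathcal D^s(\alpha),\ \Delta\text{ fixed},\ a>1/2,\\
(T\sqrt{\log T})^{-(s+1)/(2s+2a+2)},&\Theta=\mathcal P^s(\alpha),\ \Delta\text{ fixed},\\
T^{-1/2}\vee(\Delta/\log T)^{(s+1)/\beta},&\Theta=\mathcal E^s(\beta,r).
\end{cases}
\end{equation}
We write $A_n=\mathcal O_{P,\Theta}(b_n)$ if $\limsup_n\sup_{\theta\in\Theta}P_\theta(|A_n|>Cb_n)\to0$ as $C\to\infty$.

\begin{theorem}\label{thm:upper}
In each case of \eqref{eq:rates} there is a deterministic sequence $U=U_n\in\mathcal U$ such that $|\hat q_U-q|=\mathcal O_{P,\Theta}(r_n)$.
\end{theorem}

None of these rates can be improved, even if any given number of moments is available.

\begin{theorem}\label{thm:lower}
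Let $m>0$. Suppose that $R$ is sufficiently large and that $\omega(y)\ge Ry^{-m}$. Then in each case of \eqref{eq:rates} there is some $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\bar q}\ \sup_{\theta\in\Theta}P_\theta\big(|\bar q-q|\ge cr_n\big)\ge\frac14,
\]
where the infimum extends over all estimators. For $\mathcal D^s$ and $\mathcal E^s$ with fixed $\Delta$, the bound also holds over the smaller classes of \citet{T}.
\end{theorem}

\begin{remark}
The rate for $\mathcal P^s(\alpha)$ is never parametric. In the least favourable process $\nu$ has an atom at $q/2$. Two such jumps let the law of $Y$ concentrate exactly where the influence function of $N(q)$ is large. The exponent $(s+1)/(2s+2a+2)$ occurs in an upper bound of \citet{K} for processes of finite variation. The additional gain of $\sqrt{\log T}$ has the following cause: a law whose characteristic function is small somewhere on $[0,U]$ cannot put much mass on an interval of length $1/U$.
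\end{remark}

\begin{remark}
For $\mathcal E^s(\beta,r)$ no relation between $n$ and $\Delta$ is needed beyond $T\to\infty$. The parametric rate is attainable if and only if $\Delta\lesssim T^{-\beta/(2s+2)}\log T$. For $\beta=2$ this agrees, up to the logarithm, with the sufficient condition of \citet{NRST}.
\end{remark}

\section{Data-driven choice of the cut-off}\label{sec:adapt}

We compare the estimators $\hat N_U$ with each other in the manner of \citet{Le} and \citet{GL}. The noise from frequencies below $U_0$ is common to all of them and does not enter the thresholds. This is what preserves the parametric rate. Put
\[
H_U:=\hat N_U-\hat N_{U_0},\qquad\hat w(U):=\max_{0\le u_j\le U}|\phi_n(u_j)|^{-1}.
\]
We call $U\in\mathcal U$ \emph{admissible} if
\[
\hat w(U)\le\sqrt T/L^2\qquad\text{and}\qquad|H_U(t)-H_U(t')|\le\eps|t-t'|\quad\text{for all }t,t'\in\mathcal T.
\]
The influence function of $H_U(t)$ is estimated, up to the factor $1/\Delta$, by
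\[
\hat\xi_{U,t}(y):=\frac1\pi\int_0^\infty\Im\big(e^{iu(y-\med-t)-\hat\ell(u)}\big)\big(k(u/U)-k(u/U_0)\big)\frac{\mathrm du}u .
\]
Let $\hat\Sigma_U(t)$ be the standard deviation of $\hat\xi_{U,t}$ under $P_n$, divided by $\Delta\sqrt n$, and set
\[
V_U:=3\sqrt{\log L}\,\max_{t\in\mathcal T}\hat\Sigma_U(t)+\hat w(U)^2L^3/T .
\]
With $U$ and $U'$ ranging over the admissible cut-offs, define
\begin{gather*}
A_U(t):=\max_{U'\ge U}\big(|\hat N_U(t)-\hat N_{U'}(t)|-V_U-V_{U'}\big)_+,\qquad
\hat U(t):=\argmin_U\big(A_U(t)+V_U\big),\\
\check q:=\argmin_{t\in\mathcal T}|\hat N_{\hat U(t)}(t)-\tau|,
\end{gather*}
and $\check q:=\tilde q$ if no cut-off is admissible. If even the largest cut-off has a small stochastic error, no selection is necessary. Accordingly, let $\mathcal A$ be the event that $U_{\max}$ is admissible and $V_{U_{\max}}\le\Delta L/\sqrt T$. The final estimator is
\[
\hat q:=\hat q_{U_{\max}}\text{ on }\mathcal A,\qquad\hat q:=\check q\text{ otherwise.}
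\]
It depends only on the data, $\tau$, $\Delta$ and $k$.

\begin{theorem}\label{thm:adapt}
In each case of \eqref{eq:rates} we have $|\hat q-q|=\mathcal O_{P,\Theta}(r_n^*)$, where
\[
r_n^*:=\begin{cases}
\Big(\dfrac{\log\log T}{T}\Big)^{(s+1)/(2s+2a+1)},&\Theta=\mathcal D^s(\alpha),\ \Delta\text{ fixed},\ a>1/2,\\[3mm]
\Big(\dfrac{\log\log T}{T\sqrt{\log T}}\Big)^{(s+1)/(2s+2a+2)},&\Theta=\mathcal P^s(\alpha),\ \Delta\text{ fixed},\\[3mm]
r_n,&\text{in all other cases.}
\end{cases}
\]
\end{theorem}

An iterated logarithm is familiar from adaptive testing \citep{S}, and \citet{T} expects it to be unavoidable in the option price model. See \citet{CL} for the influence of the loss function on adaptation. In our model the necessity holds in a strong form.

\begin{theorem}\label{thm:price}
Let $\Delta$ be fixed, $a>1/2$ and $0<s_0<s_1$, and write $r_n^*(s)$ for the rate of Theorem~\ref{thm:adapt} over $\mathcal D^s(\alpha)$. Let $R$ and $\omega$ be as in Theorem~\ref{thm:lower}. There is some $c>0$ such that for every sequence of estimators $\bar q_n$ the set
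\[
S_n:=\Big\{s\in[s_0,s_1]:\inf_{\theta\in\mathcal D^s(\alpha)}P_\theta\big(|\bar q_n-q|\le c\,r_n^*(s)\big)\ge\tfrac12\Big\}
\]
has outer Lebesgue measure $\mathcal O((\log T)^{-1/2})$. In particular, for almost every $s\in[s_0,s_1]$ the error of $\bar q_n$ is not $o_P(r_n^*(s))$ uniformly over $\mathcal D^s(\alpha)$.
\end{theorem}

Two questions remain open. We do not know whether the factor $\log\log T$ is also necessary over $\mathcal P^s(\alpha)$, nor whether uniformity in the upper bounds survives without any envelope $\omega$.

\section{Proofs}\label{sec:proofs}

\subsection{Error analysis for Theorems \ref{thm:upper} and \ref{thm:adapt}}

Throughout, $T$ is large. Constants in $\lesssim$ depend only on $\Theta$, on $k$, and on $\Delta$ if it is fixed. The symbols $o(1)$ and $\mathcal O_P$ and the phrase ``with high probability'' (w.h.p.) are meant uniformly over $\Theta$. Put $\zeta:=1/R$ and $J:=[q-\zeta/2,q+\zeta/2]\subset[3\zeta/2,\infty)$, and let $q^\circ$ be a point of $T^{-1}\mathbb Z$ closest to $q$. We write $\sd(f)$ for the standard deviation of $f(Y)$. Bernstein's inequality states that for bounded real $f$ and $x>0$, with probability at least $1-2e^{-x}$,
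\begin{equation}\label{eq:bern}
|(P_n-P)f|\le\sd(f)\sqrt{2x/n}+\|f\|_\infty x/n .
\end{equation}

\subsubsection{Drift and bias}

The estimators are invariant under shifts of the sample, so we assume $\gamma=0$. The bound on $\Re\psi$ and the inequality $\int_0^1(1-\cos ux)\d u\ge(1\wedge x^2)/7$ give $\sigma^2+\int(1\wedge x^2)\d\nu\lesssim1$.

For fixed $\rho\in(0,1]$ we can write $Y=S+B$, up to an additive constant which vanishes for $\rho=1$. Here $B$ is the sum of the jumps of modulus larger than $\rho$, with L\'evy measure $\nu_B$ of mass $\lambda\lesssim1$. The variable $S$ is independent of $B$ and has characteristic function $\phi_S=e^{\Delta\psi_S}$, where $\psi_S(u)=-\sigma^2u^2/2+\int_{|x|\le\rho}(e^{iux}-1-iux)\d\nu$. We have $|\phi_S|\ge|\phi|$ and
\begin{equation}\label{eq:psiS}
|\psi_S''|\lesssim1,\qquad|\psi_S'(u)|\lesssim|u|,\qquad|\psi_S(u)|\lesssim u^2,\qquad|\psi_S'|^2\lesssim|\Re\psi_S| .
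\end{equation}
The last bound is the Cauchy--Schwarz inequality applied to $\psi_S'(u)=-\sigma^2u+i\int_{|x|\le\rho}x(e^{iux}-1)\d\nu$. The reciprocal of the characteristic function of $B$ is the Fourier transform of the signed measure
\begin{equation}\label{eq:Pi}
\Pi:=e^{\Delta\lambda}\sum_{j\ge0}\frac{(-\Delta)^j}{j!}\nu_B^{*j},\qquad\|\Pi-\delta_0\|_{TV}\le e^{2\Delta\lambda}-1\lesssim\Delta .
\end{equation}
Taking $\rho=1$ and separating the jumps larger than $\sqrt y$, we find
\begin{equation}\label{eq:tight}
\E[1\wedge Y^2]\lesssim\Delta,\qquad P(|Y|>y)\lesssim\omega(\sqrt y)+y^{-1/2},\quad y\ge1 .
\end{equation}
In the same way, for $u,u'\in[0,T]$ with $|u-u'|\le\delta$,
\begin{equation}\label{eq:incr}
|\psi(u)-\psi(u')|\lesssim\delta T+\sqrt\delta+\omega(\delta^{-1/2})=o(1).
\end{equation}

\begin{lemma}\label{lem:bias}
Let $U\ge1$. On $J$ we have $|N_U-N|\lesssim U^{-s-1}$ and $|N_U'-N'|\lesssim U^{-s}$. For all $t\ge\zeta$,
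\[
N(t+\eps)-\frac C{\eps U}\le\frac1\eps\int_t^{t+\eps}N_U(x)\d x\le N(t)+\frac C{\eps U}.
\]
\end{lemma}

\begin{proof}
Let $f(x)=G(U(x-t))$. The functional
\[
\mathcal Lf:=\frac{\sigma^2}2f''(0)+\int\big(f(x)-f(0)-xf'(0)\1_{\{|x|\le1\}}\big)\nu(\mathrm dx)
\]
maps $e^{iu\cdot}$ to $\psi(u)$. The truncated integrals $\int_y^\infty\sin(u(x-t))k(u/U)\,\mathrm du/u$ and their first two $x$-derivatives converge boundedly as $y\downarrow0$. Hence the integral \eqref{eq:NU} exists and $N_U(t)=\mathcal Lf-f'(0)\Im\psi(1)$.

For $t\ge\zeta$ and every $p$, the functions $f,f',f''$ and their $t$-derivatives are $\mathcal O(U^{-p})$ on $(-\infty,\zeta/2]$. Up to an error which is $\mathcal O(U^{-p})$ together with its derivative, we therefore have
\[
N_U(t)=\int_{x>\zeta/2}f\d\nu=(K_U*\bar N)(t),\qquad\bar N(t):=\nu\big([t,\infty)\cap(\zeta/2,\infty)\big).
\]
The function $\bar N$ is bounded, equals $N$ on $(\zeta/2,\infty)$, and has bounded $C^{s+1}$-norm on $(q-\zeta,q+\zeta)$. Since $K$ is a Schwartz function and convolution with $K_U$ reproduces polynomials, Taylor's formula gives the first two claims. For the third, $\eps^{-1}\int_t^{t+\eps}\bar N$ lies between $N(t+\eps)$ and $N(t)$ and has Lipschitz constant $\lesssim1/\eps$ as a function of $t$.
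\end{proof}

\subsubsection{Linearization and low frequencies}

Define
\[
\eta:=\frac{\phi_n-\phi}\phi,\qquad\Phi_n(u):=\hat\ell(u)+iu\med-\Delta\psi(u),\qquad w(U):=\max_{|u|\le U}|\phi(u)|^{-1}.
\]
We have $w\le\bar w$, where $\bar w(U):=e^R(1+U)^a$ on $\mathcal P^s$ and $\mathcal D^s$, and $\bar w(U):=e^{R+r\Delta U^\beta}$ on $\mathcal E^s$. Call $U\in\mathcal U$ \emph{stable} if $w(U)\le2\sqrt T/L^2$. This is a deterministic property, and $U_0$ is stable because $\bar w(U_0)=T^{o(1)}$.

\begin{lemma}\label{lem:log}
The following hold w.h.p. We have $\int_{1/2}^T|\phi_n-\phi|^2\,\mathrm du/u\le L^2/n$, and every admissible $U$ is stable. For every stable $U$ we have $\hat w(U)=(1+o(1))w(U)$, and on $[0,U]$
\[
|\Phi_n|\lesssim1\wedge|\eta|,\qquad|\Phi_n-\eta|\lesssim|\eta|^2,\qquad\Phi_n=\Log(1+\eta)\text{ wherever }|\eta|\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
The first claim follows from $\E|\phi_n-\phi|^2\le1/n$ and Markov's inequality. By \eqref{eq:tight}, $|\med|\lesssim1$ w.h.p. By \eqref{eq:bern} and a union bound over $\mathcal O(T^3)$ points, w.h.p.\ $|\phi_n(u_j)-\phi(u_j)|\le L/\sqrt n\le L/\sqrt T$ for all $u_j\le T$. If $U$ is stable or admissible, this implies $|\eta(u_j)|\lesssim1/L$ for $u_j\le U$. With \eqref{eq:incr} we obtain the claims on $\hat w$ and on stability.

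For $u\in(u_j,u_{j+1}]$ with $u\le U$,
\[
\frac{\bar\phi_n(u)}{\bar\phi_n(u_j)}=\exp\Big(\Delta\big(\psi(u)-\psi(u_j)\big)-i(u-u_j)\med\Big)\frac{1+\eta(u)}{1+\eta(u_j)},
\]
and the exponent is $o(1)$. If $|\eta(u)|\le\frac18$, the ratio is within $\frac12$ of one and the principal logarithms of its factors add up. By induction on $j$, $\Phi_n=\Log(1+\eta)$ at all grid points up to $U$, and then at all $u\le U$ with $|\eta(u)|\le\frac18$. If $|\eta(u)|>\frac18$, we still have $|\Phi_n(u)|\le|\Phi_n(u_j)|+\log2+o(1)\le1$. Both cases give the stated inequalities.
\end{proof}

For powers of two $1\le U'\le U$ let $k_{U',U}(u):=k(u/U)-k(u/U')$ and
\[
\xi_{U',U,t}(y):=\frac1\pi\int_0^\infty\Im\Big(\frac{e^{iu(y-t)}}{\phi(u)}\Big)k_{U',U}(u)\frac{\mathrm du}u,\qquad Z_{U',U}(t):=\frac1\Delta(P_n-P)\xi_{U',U,t}.
\]
Let $Z_{\rm low}(t):=(\pi\Delta)^{-1}\int_0^\infty\Im(e^{-iut}\Phi_n(u))k(u)\,\mathrm du/u$ and $\vartheta_n:=\Im\Phi_n(1)/\Delta$. The terms containing $\med$ cancel in $\hat N_U$, and we obtain
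\begin{align}
\hat N_{U_0}-N_{U_0}&=Z_{\rm low}+Z_{1,U_0}+\Rem_{1,U_0}-\vartheta_nK_{U_0},\label{eq:dec0}\\
H_U-(N_U-N_{U_0})&=Z_{U_0,U}+\Rem_{U_0,U}-\vartheta_n(K_U-K_{U_0}),\label{eq:dec1}
\end{align}
where $\Rem_{U',U}(t):=(\pi\Delta)^{-1}\int_0^\infty\Im(e^{-iut}(\Phi_n-\eta)(u))k_{U',U}(u)\,\mathrm du/u$. By Lemma~\ref{lem:log}, w.h.p.\ for all stable $U$,
\begin{equation}\label{eq:rem}
\|\Rem_{U',U}\|_\infty+U^{-1}\|\Rem_{U',U}'\|_\infty\lesssim w(U)^2L^2/T .
\end{equation}
Since $n\E|\phi_n-\phi|^2=1-|\phi|^2\le2\Delta|\Re\psi|$, we also have
\begin{equation}\label{eq:eta}
\E|\eta(u)|^2\lesssim\frac{\Delta(1+u^2)}{n|\phi(u)|^2},\qquad\text{and hence}\qquad\vartheta_n=\mathcal O_P(T^{-1/2}).
\end{equation}
Note that $K_U$ and $K_U'$ are bounded on $[\zeta,\infty)$ uniformly in $U\ge1$.

Near $u=0$ the weight $1/u$ is not integrable and the bound $|\eta|^2$ is useless. There we expand the logarithm in convolution powers, an idea used for decompounding by \citet{BG}.

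\begin{lemma}\label{lem:low}
We have $\|Z_{\rm low}\|_\infty=\mathcal O_P(T^{-1/2})$.
\end{lemma}

\begin{proof}
Let $W:=\F^{-1}[k(u/2)/\phi(u)]$. By \eqref{eq:psiS} with $\rho=1$, the function $k(u/2)/\phi_S(u)$ has two bounded derivatives. Together with \eqref{eq:Pi} this gives $\|W\|_{L^1}\lesssim1$. Put $\mu_n:=(P_n-P)*W$, so that $\F\mu_n=\eta$ on $[-1,1]$. As $W=W*K_4$, splitting the integral at $|x|=y$ yields
\[
\E\|\mu_n\|_{L^1}\lesssim\E\|(P_n-P)*K_4\|_{L^1}\lesssim\frac y{\sqrt n}+P(|Y|>y/2)+\frac1y .
\]
This is $o(1)$ for $y=n^{1/4}$, so w.h.p.\ $\|\mu_n\|_{L^1}\le\frac18$. By Lemma~\ref{lem:log}, $\Phi_n$ then coincides on $[0,1]$ with the Fourier transform of
\[
\mu:=\sum_{j\ge1}\frac{(-1)^{j+1}}j\mu_n^{*j}=(P_n-P)*\tilde W,\qquad\|\tilde W\|_{L^1}\le2\|W\|_{L^1}.
\]
Consequently $\Delta Z_{\rm low}(t)=\int G(x-t)\mu(x)\d x$ and
\[
\Delta\|Z_{\rm low}\|_\infty\lesssim\sup_z|(P_n-P)G_z|,\qquad G_z(y):=G(z+y)-G(z)=\int_0^yK(z+x)\d x .
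\]
It remains to show that this supremum is $\mathcal O_P(\sqrt{\Delta/n})$. For $h(z):=(P_n-P)(G_z\1_{[-1,1]})$, the Sobolev embedding and \eqref{eq:tight} give
\[
\E\|h\|_\infty^2\le\E\|h\|_{H^1}^2\le n^{-1}\E\big[\|G(\cdot+Y)-G\|_{H^1}^2\1_{\{|Y|\le1\}}\big]\lesssim\Delta/n .
\]
The contribution of $y>1$ is at most $\|K\|_{L^1}\sup_{x\ge1}|(P_n-P)((x,\infty))|$. By symmetrization and Doob's inequality for Rademacher sums, its second moment is $\lesssim P(Y>1)/n\lesssim\Delta/n$. The range $y<-1$ is treated in the same way.
\end{proof}

\subsubsection{Variance bounds}

\begin{lemma}\label{lem:var}
For powers of two $1\le U'<U$ and $t\in J$ we have
\[
\sd(\xi_{U',U,t})+U^{-1}\sd(\partial_t\xi_{U',U,t})\lesssim\Delta^{1/2}v(U',U),
\]
where
\begin{enumerate}
\item[(i)] $v(U',U):=\sum_{U'<2^j\le U}\bar w(2^j)^2(2^{-j/2}+\Delta^{1/2})$ on $\mathcal E^s(\beta,r)$,
\item[(ii)] $v(U',U):=\big(\int_{U'/2}^Uu^{2a-2}\d u\big)^{1/2}$ on $\mathcal D^s(\alpha)$,
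\item[(iii)] $v(U',U):=U^a(\log U)^{-1/4}$ on $\mathcal P^s(\alpha)$ with $\Delta$ fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\xi_{U',U,t}$ and $U^{-1}\partial_t\xi_{U',U,t}$ have the form
\[
\xi(y)=\int e^{iu(y-t)}\frac{m(u)}{\phi(u)}\d u,
\]
where $m$ is supported in $\{U'/2\le|u|\le U\}$ and $|m^{(j)}(u)|\lesssim|u|^{-1-j}$ for $j\le2$. The random variable $\xi(Y)$ does not depend on the drift, so we may assume $Y=S+B$. Define $f$ and $g$ like $\xi$, with $\phi$ replaced by $1$ and by $\phi_S$, respectively. Then $\xi(y)=\int g(y+z)\Pi(\mathrm dz)$. Two integrations by parts give
\begin{equation}\label{eq:f}
|f(y)|+|f'(y)|\lesssim1/U'\qquad\text{for }y\notin I:=[t-\zeta/4,t+\zeta/4].
\end{equation}
Since $I\subset[5\zeta/4,\infty)$, this implies $|f(y)-f(0)|\lesssim(1\wedge|y|)/U'$ for $y\notin I$. By Minkowski's inequality it suffices to treat $U'=U/2$ in (i) and (iii). We write $w=w(U)$.

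(i) Take $\rho=\zeta/16$. We have $\|g\|_\infty+\|\xi\|_\infty\lesssim w$ and $\|\xi\|_{L^2}^2\lesssim w^2/U$. By \eqref{eq:Pi}, $\|\xi-g\|_\infty\lesssim\Delta w$. For $|u|\le U$, \eqref{eq:psiS} yields $|\Delta\psi_S'|^2\lesssim\Delta\log w$ and thus
\[
|\phi_S^{-1}-1|\lesssim\Delta U^2w,\qquad|(\phi_S^{-1})'|\lesssim\Delta Uw,\qquad|(\phi_S^{-1})''|\lesssim\Delta w^2 .
\]
Hence $(y-t)^2|g(y)-f(y)|\le\|(m(\phi_S^{-1}-1))''\|_{L^1}\lesssim\Delta w^2$. It follows that
\[
\E\big[(\xi(Y)-f(0))^2\1_{\{Y\notin I\}}\big]\lesssim\Delta^2w^4+\Delta U^{-2}.
\]
For $z=(2\rho)^{-1}\log(1/\Delta)$ we have $\log\E e^{\pm zS}\lesssim\Delta z^2e^{z\rho}\lesssim1$, so that $P(|S|\ge\zeta/4)\lesssim\Delta^2$. The probability that $B$ consists of two or more jumps is also $\lesssim\Delta^2$. Outside these two events, $Y\in I$ forces $B$ to be a single jump in $(q-\zeta,q+\zeta)$, where $\nu\le R$. Therefore
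\[
\E\big[(\xi(Y)-f(0))^2\1_{\{Y\in I\}}\big]\lesssim\Delta^2w^2+\Delta\|\xi\|_{L^2}^2+\Delta U^{-2}.
\]
Altogether $\sd(\xi)^2\lesssim\Delta w^4(\Delta+1/U)$.

(ii) Here $\sigma=0$ and the paths have finite variation. Take $\rho=1$ and choose the drift such that $Y$ is the sum of its jumps, so that now $\psi_S(u)=\int_{|x|\le1}(e^{iux}-1)\d\nu$. With $v=v(U',U)$ we have $1/U'\lesssim v$ and $\|\xi\|_{L^2}+\|g\|_{L^2}\lesssim v$. Since $|Y|$ is at most the sum of the moduli of the jumps, the Mecke formula \citep[Thm.~4.1]{LP} gives
\[
\E\big[|Y|\xi(Y)^2\big]\le\Delta\int\E[\xi(Y+x)^2]\,|x|\nu(x)\d x\le\Delta R\|\xi\|_{L^2}^2 .
\]
Thus $\E[(\xi(Y)-f(0))^2\1_{\{|Y|>\zeta/2\}}]\lesssim\Delta v^2$.

Now let $|y|\le\zeta/2$, so that $|y-t|\ge\zeta$. Plancherel's identity gives $\|\psi_S'\|_{L^2}\lesssim1$, and Hardy's inequality then gives $\|\psi_S(u)/u\|_{L^2}\lesssim1$. One integration by parts and the Cauchy--Schwarz inequality show that
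\[
|g(y)-f(y)|\lesssim\Delta\int\frac{|m'\psi_S|+|m\psi_S'|}{|\phi|}\d u\lesssim\Delta v .
\]
Moreover $\|\nu_B\|_{L^2}^2\le R\lambda$, so every term with $j\ge1$ in \eqref{eq:Pi} can be bounded by Cauchy--Schwarz. This gives $\|\xi-e^{\Delta\lambda}g\|_\infty\lesssim\Delta\|g\|_{L^2}\lesssim\Delta v$. In view of \eqref{eq:f} we obtain $|\xi(y)-f(0)|\lesssim v(\Delta+|y|)$. The claim follows from $\E[1\wedge Y^2]\lesssim\Delta$.

(iii) We have
\[
\E\xi(Y)^2\le\iint\frac{|m(u)m(u')\phi(u-u')|}{|\phi(u)\phi(u')|}\d u\d u'\lesssim\frac{w^2}U\int_{-2U}^{2U}|\phi(u)|\d u .
\]
The last integral is bounded by the argument of \citet{E}. Again $\sigma=0$. Let $\Lambda:=\Delta\int(1\wedge U^2x^2)\d\nu$, so that $\log w\le2\Lambda$. Jensen's inequality for the probability measure $\pi(\mathrm dx):=\Lambda^{-1}\Delta(1\wedge U^2x^2)\nu(\mathrm dx)$ yields
\[
|\phi(u)|\le\int\exp\Big(-\Lambda\frac{1-\cos ux}{1\wedge U^2x^2}\Big)\pi(\mathrm dx).
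\]
For each $x$, the integral of the exponential over $|u|\le2U$ is $\lesssim U(1+\Lambda)^{-1/2}$. For $|x|\le1/U$ this follows from $1-\cos ux\ge u^2x^2/3$, and for $|x|>1/U$ from periodicity. Hence $\E\xi(Y)^2\lesssim w^2(1+\log w)^{-1/2}$. This expression increases in $w\ge1$, so it is $\lesssim U^{2a}(\log U)^{-1/2}$.
\end{proof}

\subsubsection{The thresholds and an oracle bound}

\begin{lemma}\label{lem:thr}
W.h.p.\ we have $q^\circ\in\mathcal T\subset[q-5\eps,q+5\eps]\subset J$ and, for all stable $U$,
\[
|Z_{U_0,U}(q^\circ)+\Rem_{U_0,U}(q^\circ)|\le V_U\lesssim v(U_0,U)\sqrt{\frac{\log L}T}+\frac{w(U)^2L^3}T,
\]
where $v(U_0,U_0):=0$. Moreover, $e:=\hat N_{U_0}-N_{U_0}$ satisfies w.h.p.
\begin{equation}\label{eq:e}
|e(t)|\le e_n+\eps|t-q^\circ|\quad\text{on }J,\qquad e_n=\mathcal O_P(b_0),\quad b_0:=\frac{1+v(1,U_0)}{\sqrt T}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, $\|Z_{1,U_0}\|_\infty+\|Z_{1,U_0}'\|_\infty\lesssim\Delta^{-1}\int_{1/2}^{U_0}|\eta|=\mathcal O_P(T^{-1/3})$. Lemma~\ref{lem:var} and Chebyshev's inequality give $Z_{1,U_0}(q^\circ)=\mathcal O_P(b_0)$. Combining this with \eqref{eq:dec0}, \eqref{eq:rem}, \eqref{eq:eta} and Lemma~\ref{lem:low}, we obtain \eqref{eq:e} as well as $\sup_{t\ge\zeta}|e(t)|=\mathcal O_P(T^{-1/3})$.

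By Lemma~\ref{lem:bias}, for $t\ge\zeta$ the average in the definition of $\tilde q$ therefore lies w.h.p.\ between $N(t+\eps)-o(\eps)$ and $N(t)+o(\eps)$. H\"older continuity gives $\nu\ge1/(2R)$ on $[q-5\eps,q+5\eps]$, and $N(q)=\tau$. So the average exceeds $\tau$ at $t=q-2\eps$ and is below $\tau$ for all $t\ge q+\eps$. Hence $|\tilde q-q|\le2\eps$, which proves the claim on $\mathcal T$.

Let $U$ be stable, $t\in J\cap T^{-1}\mathbb Z$ and $\xi=\xi_{U_0,U,t}$. There are $\mathcal O(LT)$ such pairs $(U,t)$. Put $w=w(U)$ and $\Sigma_U(t):=\sd(\xi)/(\Delta\sqrt n)$, and note that $\|\xi\|_\infty\lesssim wL$. Apply \eqref{eq:bern} with $x=L^2$ to $\xi$ and to $(\xi-P\xi)^2$, whose standard deviation is at most $2\|\xi\|_\infty\sd(\xi)$. It follows that w.h.p., for all pairs, the standard deviations of $\xi$ under $P_n$ and under $P$ differ by $\lesssim\|\xi\|_\infty L/\sqrt n$. Since $e^{-iu\med-\hat\ell(u)}=e^{-\Phi_n(u)}/\phi(u)$, Lemma~\ref{lem:log} gives
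\[
\|\hat\xi_{U,t}-\xi\|_\infty\lesssim w^2\int_{1/2}^U|\phi_n-\phi|\frac{\mathrm du}u\lesssim\frac{w^2L^{3/2}}{\sqrt n}.
\]
Therefore $|\hat\Sigma_U(t)-\Sigma_U(t)|\lesssim w^2L^2/T$, and Lemma~\ref{lem:var} gives the upper bound on $V_U$.

Finally, apply \eqref{eq:bern} with $x=2\log L$ at the single point $q^\circ$. As $|\mathcal U|\le L$, w.h.p.\ for all stable $U$,
\[
|Z_{U_0,U}(q^\circ)|\le2\sqrt{\log L}\,\Sigma_U(q^\circ)+Cw^2L^2/T .
\]
The term $\hat w(U)^2L^3/T$ in $V_U$ absorbs the last summand, the remainder \eqref{eq:rem} and the error of $\hat\Sigma_U$.
\end{proof}

\begin{prop}\label{prop:oracle}
Let $U\in\mathcal U$ be deterministic and $v:=v(U_0,U)$. Suppose that
\begin{equation}\label{eq:cond}
\bar w(U)\le\frac{\sqrt T}{2L^2},\qquad\frac{Uv}{\sqrt T}+\frac{U\bar w(U)^2L}T\lesssim L^{-2}.
\end{equation}
Then $U$ is admissible w.h.p., and with $b:=b_0+U^{-s-1}+\bar w(U)^2L^3/T$,
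\[
|\hat q_U-q|=\mathcal O_P\Big(b+\frac v{\sqrt T}\Big),\qquad|\check q-q|=\mathcal O_P\Big(b+v\sqrt{\frac{\log L}T}\Big).
\]
Moreover, $|\hat q_{U_{\max}}-q|\1_{\mathcal A}=\mathcal O_P(b_0+\Delta L/\sqrt T)$.
\end{prop}

\begin{proof}
\emph{Step 1: Admissibility.} The condition on $\hat w(U)$ follows from Lemma~\ref{lem:log}. For neighbouring grid points in $J$, the function $T(\xi_{U_0,U,t+1/T}-\xi_{U_0,U,t})$ is bounded by $CU\bar w(U)$. By Lemma~\ref{lem:var} its standard deviation is $\lesssim\Delta^{1/2}Uv$. We use \eqref{eq:bern} with $x=L^2$ together with \eqref{eq:dec1}, \eqref{eq:rem} and Lemma~\ref{lem:bias}. W.h.p.\ all difference quotients of $H_U$ on $\mathcal T$ are then
\[
\lesssim U_0^{-s}+|\vartheta_n|+\frac{UvL}{\sqrt T}+\frac{U\bar w(U)^2L^2}T=o(\eps).
\]

\emph{Step 2: The tail function.} Put $N^*:=N+e$. For any admissible $U'$ we have $\hat N_{U'}-N^*=H_{U'}-(N-N_{U_0})$. Both terms on the right are $\eps$-Lipschitz on $\mathcal T$, by admissibility and by Lemma~\ref{lem:bias}. Evaluating \eqref{eq:dec1} at $q^\circ$, we obtain for all $t\in\mathcal T$
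\begin{equation}\label{eq:key}
|\hat N_{U'}(t)-N^*(t)|\le|Z_{U_0,U'}(q^\circ)+\Rem_{U_0,U'}(q^\circ)|+d_{U'}(t)\le V_{U'}+d_{U'}(t),
\end{equation}
where $d_{U'}(t):=C(U'^{-s-1}+|\vartheta_n|)+2\eps|t-q^\circ|$ decreases in $U'$.

Fix $t$ and drop it from the notation. By \eqref{eq:key}, $A_U\le2d_U$, and so $A_{\hat U}+V_{\hat U}\le2d_U+V_U$. If $\hat U>U$, then $|\hat N_{\hat U}-N^*|\le V_{\hat U}+d_U$. If $\hat U\le U$, then $|\hat N_{\hat U}-N^*|\le A_{\hat U}+V_{\hat U}+V_U+|\hat N_U-N^*|$. In both cases
\begin{equation}\label{eq:GL}
|\hat N_{\hat U(t)}(t)-N^*(t)|\le3\big(V_U+d_U(t)\big),\qquad t\in\mathcal T.
\end{equation}

\emph{Step 3: Inversion.} Suppose that a function $F$ satisfies $|F(t)-N(t)|\le D+7\eps|t-q^\circ|$ on $\mathcal T$, and let $t^*$ minimize $|F-\tau|$ over $\mathcal T$. Then
\[
\frac{|t^*-q|}{2R}\le|N(t^*)-\tau|\le|N(t^*)-F(t^*)|+|F(q^\circ)-\tau|\le2D+7\eps|t^*-q^\circ|+\frac RT,
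\]
and hence $|t^*-q|\lesssim D+1/T$. We apply this three times, always using \eqref{eq:e} and \eqref{eq:eta}. For $\hat q_U$ we take the first inequality in \eqref{eq:key}, together with \eqref{eq:rem} and $Z_{U_0,U}(q^\circ)=\mathcal O_P(v/\sqrt T)$. For $\check q$ we take \eqref{eq:GL} and the bound on $V_U$ from Lemma~\ref{lem:thr}. On $\mathcal A$ we take \eqref{eq:key} with $U'=U_{\max}$, noting that $U_{\max}^{-s-1}\lesssim T^{-1/2}$.
\end{proof}

\subsubsection{Proof of Theorems \ref{thm:upper} and \ref{thm:adapt}}

We apply Proposition~\ref{prop:oracle} in each case.

\emph{The class $\mathcal D^s$ with $a\le1/2$.} If $\Delta\to0$, then eventually $a\le1/4$ and we argue as for $a=1/4$. Take $U=U_{\max}$. Then $\bar w(U)^2\lesssim U$ and $v^2\lesssim L$, so \eqref{eq:cond} holds and $b\lesssim b_0$. If $a<1/2$, we have $v(1,U_0)\lesssim1$ and $v\sqrt{\log L}\lesssim U_0^{a-1/2}\sqrt{\log L}\to0$. Thus both $\hat q_{U_{\max}}$ and $\check q$ have error $\mathcal O_P(T^{-1/2})$. If $a=1/2$, the error of $\hat q_{U_{\max}}$ is $\mathcal O_P(\sqrt{L/T})$. Moreover $V_{U_{\max}}\lesssim\sqrt{L\log L/T}$ w.h.p., so $\mathcal A$ occurs w.h.p.\ and $\hat q=\hat q_{U_{\max}}$.

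\emph{The class $\mathcal D^s$ with $a>1/2$, and the class $\mathcal P^s$.} Let $x=1$ for Theorem~\ref{thm:upper} and $x=\log L$ for Theorem~\ref{thm:adapt}. Choose $U\in\mathcal U$ with
\[
U\asymp(T/x)^{1/(2s+2a+1)}\qquad\text{and}\qquad U\asymp(T\sqrt L/x)^{1/(2s+2a+2)},
\]
respectively. In both classes $v\sqrt{x/T}\lesssim U^{-s-1}$ and $\bar w(U)^2/T\lesssim U^{-2s-1}$. As $U$ grows like a power of $T$, \eqref{eq:cond} holds. The quantity $U^{-s-1}$ is the claimed rate, and it exceeds $T^{-1/2}$ by a power of $T$. It therefore dominates $b_0$, $\bar w(U)^2L^3/T$ and $\Delta L/\sqrt T$.

\emph{The class $\mathcal E^s$.} Let $c_1:=\beta/(8s+8)$ and choose $c>0$ with $2rc<\min\{c_1/8,\,s/(2s+2)\}$. Let $U$ be the largest power of two not exceeding $T^{1/(2s+2)}\wedge(cL/\Delta)^{1/\beta}$. Then $U\in\mathcal U$, $U^{-s-1}\lesssim r_n$, $\bar w(U)\lesssim T^{rc}$ and $v(1,U)\lesssim LT^{2rc}$. This implies \eqref{eq:cond} and $\bar w(U)^2L^3/T\lesssim T^{-1/2}$.

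If $\Delta\ge T^{-c_1}$, then $r_n\ge T^{-1/8-o(1)}$, which dominates $v(1,U)\sqrt{\log L/T}$. If $\Delta<T^{-c_1}$, we split the sum in Lemma~\ref{lem:var}(i). The terms with $2^j\le\Delta^{-1/2}$ are $\lesssim2^{-j/2}$, and the other terms add up to $\lesssim LT^{2rc-c_1/4}$. Hence $v(1,U_0)\lesssim1$ and $v\sqrt{\log L}\lesssim U_0^{-1/2}\sqrt{\log L}\to0$. In both cases the errors of $\hat q_U$ and $\check q$ are $\mathcal O_P(r_n)$. Finally, $\Delta L/\sqrt T\lesssim r_n$: this is clear for $\Delta\le1/L$, and otherwise $r_n\ge L^{-2(s+1)/\beta}$. \qed

\subsection{Lower bounds}

As in \citet{NeR}, we add oscillating functions to a L\'evy density with polynomial tails. Fix an integer $M\ge2$ with $2M>\max\{m+1,s+3\}$. Let $\kappa(x):=A(1+x^2)^{-M}$, where $A$ is so large that $\int_3^\infty\kappa\ge\tau$. Given a function $g$ with $|g|\le\kappa$ and $\int g=0$, let $Q_h$, $h\in[0,1]$, be the compound Poisson law with L\'evy density $\Delta(\kappa+hg)$.

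\begin{lemma}\label{lem:chi}
Let $P_*$ be a probability measure whose absolutely continuous part has a positive density $p_*$. Then
\[
\chi^2(P_**Q_1,P_**Q_0)\le\Delta^2e^{\|\kappa\|_{L^1}}\int\frac{(g*P_*)^2}{p_*}.
\]
\end{lemma}

\begin{proof}
Put $\tilde g:=g*P_*$. Differentiating $\F Q_h$ in $h$ shows that $P_**(Q_1-Q_0)$ has the density $\Delta\int_0^1\tilde g*Q_h\d h$. The absolutely continuous part of $P_**Q_0$ has a density at least $p_**Q_0$. By the Cauchy--Schwarz inequality,
\[
\frac{(\tilde g*Q_h)^2(x)}{(p_**Q_0)(x)}\le\int\frac{\tilde g^2}{p_*}(x-y)\Big(\frac{\mathrm dQ_h}{\mathrm dQ_0}(y)\Big)^2Q_0(\mathrm dy).
\]
The second moment of $\mathrm dQ_h/\mathrm dQ_0$ is at most that of the likelihood ratio of the underlying Poisson processes. The latter equals $\exp(\Delta h^2\int g^2/\kappa)\le e^{\|\kappa\|_{L^1}}$. Integrating over $x$ and applying Jensen's inequality in $h$ finishes the proof.
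\end{proof}

In the constructions below, $P_*$ is the law at time $\Delta$ of a L\'evy process with jump measure $\nu_*$. The two hypotheses $\theta_0,\theta_1$ have jump measures $\nu_0=\nu_*+\kappa$ and $\nu_1=\nu_0+g$, with quantiles $q_0$ and $q_1$. We write $\chi^2$ for the divergence in Lemma~\ref{lem:chi}. We always have $3\le q_0\lesssim1$. On $[q_0-1,q_0+1]$ the measure $\nu_0$ has a density which is bounded below and has bounded derivatives up to order $\lceil s\rceil$.

Let $\Gamma$ be a real odd Schwartz function with $\int_0^\infty\Gamma=1$ whose Fourier transform is supported in $\{1\le|u|\le2\}$. The perturbation is
\[
g(x):=z\sum_{U\in\mathcal V}U\,\Gamma(U(x-q_0)),
\]
where $z>0$ and $\mathcal V\subset[1,\infty)$ is a single point or a finite set of powers of two. Suppose that
\begin{equation}\label{eq:small}
z\sum_{U\in\mathcal V}U^{s+1}\le c_0\qquad\text{and}\qquad z|\mathcal V|\to0
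\end{equation}
for a small constant $c_0$. Then $|g|\le\kappa/2$ and $\|g\|_{C^s(\R)}\lesssim1$. Since $\nu_1([q_0,\infty))=\tau+z|\mathcal V|$, we get
\begin{equation}\label{eq:sep}
q_1-q_0\asymp z|\mathcal V| .
\end{equation}
The terms $\kappa$ and $g$ change $\Re\psi$ by a bounded amount and contribute $\mathcal O(y^{-m})$ to the tails.

\subsubsection{Proof of Theorem \ref{thm:lower}}

If $n\chi^2\le\log2$, the total variation distance between the laws of the two samples is at most $\frac12$. Every estimator then has error at least $(q_1-q_0)/2$ with probability at least $\frac14$ under one of the hypotheses. It thus suffices to find $\theta_0,\theta_1\in\Theta$ with $z|\mathcal V|\asymp c\,r_n$ and $n\chi^2\lesssim c^2$, and to take $c$ small.

\emph{The classes $\mathcal D^s$ and $\mathcal E^s$.} Let $P_*=P_S*Q_0$, where $P_S$ has characteristic function $\phi_S=e^{\Delta\psi_S}$ and is chosen as follows.
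\begin{itemize}
\item For $\mathcal D^s$ take the L\'evy density $\alpha e^{-|x|}/(2|x|)$. Then $\phi_S(u)=(1+u^2)^{-a/2}$ and $|\phi_S^{(j)}(u)|\lesssim(1+|u|)^{-a}$.
\item For $\mathcal E^s$ with $\beta=2$ take $\psi_S(u)=-ru^2$. For $\beta<2$ take the multiple of the L\'evy density $|x|^{-1-\beta}\1_{\{|x|\le1\}}$ for which $\psi_S(u)=-r|u|^\beta+\mathcal O(1)$. In both cases $|\phi_S^{(j)}(u)|\lesssim(1+|u|)^je^{-r\Delta|u|^\beta}$.
\end{itemize}
Under \eqref{eq:small}, both hypotheses belong to $\Theta$ if $R$ is large. They have $m$ moments and densities which are bounded away from the origin, and in the first case $x\nu$ has bounded variation. As $\nu_0$ is symmetric, the negative quantiles are regular as well. After enlarging $A$ and $R$, the hypotheses thus also lie in the classes of \citet{T}.

The event of exactly one $\kappa$-jump shows that $p_*\gtrsim\Delta\,\kappa*P_S\gtrsim\Delta\kappa$. The law $Q_0$ has a bounded moment of order $M$, so convolution with it is bounded on $L^2((1+x^2)^M\mathrm dx)$. Lemma~\ref{lem:chi} and Plancherel's identity give
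\[
n\chi^2\lesssim T\int(g*P_S)^2(1+x^2)^M\d x\lesssim T\sum_{j=0}^M\big\|(\phi_S\F g)^{(j)}\big\|_{L^2}^2 .
\]
The summands of $\F g$ have essentially disjoint supports $\{U\le|u|\le2U\}$, and their derivatives up to order $M$ are $\mathcal O(z)$. Hence
\begin{equation}\label{eq:chiD}
n\chi^2\lesssim Tz^2\sum_{U\in\mathcal V}U^{1-2a}\ \text{ for }\mathcal D^s,\qquad n\chi^2\lesssim Tz^2\sum_{U\in\mathcal V}U^{2M+1}e^{-2r\Delta U^\beta}\ \text{ for }\mathcal E^s .
\end{equation}
Each of the following choices satisfies \eqref{eq:small}, $z|\mathcal V|\asymp c\,r_n$ and $n\chi^2\lesssim c^2$.
\begin{itemize}
\item If $r_n=T^{-1/2}$, take $\mathcal V=\{1\}$ and $z=cT^{-1/2}$.
\item If $a=1/2$, let $\mathcal V$ consist of the powers of two in $[1,T^{1/(2s+2)}]$ and take $z=c(TL)^{-1/2}$.
\item If $a>1/2$, take $\mathcal V=\{U\}$ with $U=T^{1/(2s+2a+1)}$, and $z=cU^{-s-1}$.
\item For $\mathcal E^s$ with $r_n>T^{-1/2}$, take $\mathcal V=\{U\}$ with $U=((M+1)L/(r\Delta))^{1/\beta}$, and $z=cU^{-s-1}$. Here $U\lesssim\sqrt T$ and $e^{-2r\Delta U^\beta}=T^{-2M-2}$.
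\end{itemize}

\emph{The class $\mathcal P^s$.} Let $\mu$ be an even probability density such that $\F\mu\ge0$ is supported in $[-1,1]$ and $|\mu^{(j)}(y)|\lesssim(1+y^2)^{-M}\lesssim\mu(y)$ for every $j$. To obtain one, convolve $(1+y^2)^{-M}$, whose Fourier transform is positive, with $|\F^{-1}[k(2\cdot)]|^2$ and normalize. Let $\mathcal V=\{U\}$ and
\[
U:=(T\sqrt L)^{1/(2s+2a+2)},\qquad z:=cU^{-s-1},\qquad\lambda:=\alpha\log U,\qquad\nu_S(x):=\lambda U\mu(Ux).
\]
Let $P_S$ be the compound Poisson law with L\'evy density $\Delta\nu_S$. Define $q_0$ by $\int_{q_0}^\infty(\nu_S+\kappa)=\tau$, and put $x_0:=q_0/2$ and $\nu_*:=\nu_S+\delta_{x_0}$. Then $q_0$ is the quantile of $\nu_0$.

On $\{|x|\ge1\}$, the density $\nu_S$ and its derivatives up to order $\lceil s\rceil$ are $o(1)|x|^{-2M}$. Moreover $0\le1-\F\mu(y)\le1\wedge Cy^2$, and $\log U\le\log(1+|u|)+\log_+(U/|u|)$. It follows that
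\[
-\Re\psi_S(u)=\lambda\big(1-\F\mu(u/U)\big)\le\alpha\log(1+|u|)+C'.
\]
So both hypotheses belong to $\mathcal P^s(\alpha)$ if $R$ is large.

We next bound the density $p_S$ of the absolutely continuous part of $P_S$. From $\mu(y-x)\gtrsim(1+y^2)^{-M}\mu(x)$ we get $\mu^{*j}(y)\gtrsim(1+y^2)^{-M}\mu^{*j}(0)$, uniformly in $j\ge1$. Therefore
\[
(1+U^2x^2)^Mp_S(x)\gtrsim p_S(0)=\frac U{2\pi}\int\big(e^{-\Delta\lambda(1-\F\mu(y))}-e^{-\Delta\lambda}\big)\d y\gtrsim\frac U{\sqrt\lambda},
\]
because the integrand is nonnegative and is bounded below for $|y|\le\lambda^{-1/2}$.

On the support of $\F g$ we have $\F P_S=e^{-\Delta\lambda}=U^{-a}$, so that $g*P_S=U^{-a}g$. With the Poisson weights $\pi_j=e^{-\Delta}\Delta^j/j!$ and $y_j:=x-(j+2)x_0$, the relation $q_0=2x_0$ gives
\[
(g*P_*)(x)=zU^{-a}\sum_{j\ge0}\pi_jU\,\Gamma(Uy_j),\qquad p_*(x)\ge\sum_{j\ge0}\pi_{j+2}\,p_S(y_j).
\]
By Lemma~\ref{lem:chi} and the Cauchy--Schwarz inequality,
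\[
n\chi^2\lesssim Tz^2U^{-2a}\sum_{j\ge0}\frac{\pi_j^2}{\pi_{j+2}}\int\frac{U^2\Gamma(Uy)^2}{p_S(y)}\d y\lesssim Tz^2U^{-2a}\sqrt\lambda\lesssim c^2 .
\]
Since $z=c\,r_n$, the proof is complete. \qed

\subsubsection{Proof of Theorem \ref{thm:price}}

We use the construction for $\mathcal D^s$, with one null hypothesis $\theta_0$ for all $s\in[s_0,s_1]$. Let $\theta_s$ be the alternative given by $\mathcal V=\{U_s\}$ with
\[
U_s:=(T/\log L)^{1/(2s+2a+1)},\qquad z_s:=c_1U_s^{-s-1}=c_1r_n^*(s),
\]
and let $q_s$ be its quantile. All constants are uniform in $s\in[s_0,s_1]$. For small $c_1$ we have $\theta_s\in\mathcal D^s(\alpha)$, and \eqref{eq:chiD} gives $n\chi^2\le\frac12\log L$. By \eqref{eq:sep} there are $c,C>0$ with $2c\,r_n^*(s)\le q_s-q_0\le Cr_n^*(s)$.

On the event $B_s:=\{|\bar q_n-q_s|\le c\,r_n^*(s)\}$ we have $c\le(\bar q_n-q_0)/r_n^*(s)\le C+c$. The exponent $(s+1)/(2s+2a+1)$ has the positive derivative $(2a-1)/(2s+2a+1)^2$. Hence there is a constant $C_1$ such that $B_s$ and $B_{s'}$ are disjoint whenever $|s-s'|\ge C_1/L$. For $s\in S_n$, the Cauchy--Schwarz inequality yields
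\[
\tfrac14\le P_{\theta_s}(B_s)^2\le P_{\theta_0}(B_s)(1+\chi^2)^n\le P_{\theta_0}(B_s)\sqrt L .
\]
A $C_1/L$-separated subset of $S_n$ thus has at most $4\sqrt L$ elements. Consequently $S_n$ is covered by at most $4\sqrt L$ intervals of length $2C_1/L$, which is the first claim. If the error is $o_P(r_n^*(s))$ uniformly over $\mathcal D^s(\alpha)$, then $s\in\bigcup_{n_0}\bigcap_{n\ge n_0}S_n$, and this is a countable union of null sets. \qed

\end{document}
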